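\documentclass[prd,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\title{Confinement and String Tension in the Lorentz Violating Julia-Toulouse Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Lorentz violating Julia-Toulouse vacuum confines linearly when the gauge field is compact. This lattice result holds at every coupling, for spacelike and timelike backgrounds, up to the limit of stability of the condensate, and for $(D-2)$-form potentials in any dimension $D\ge3$. For moderate Lorentz violation we find the exact weak-coupling exponent of the string tension. The noncompact potential grows at most logarithmically, which corrects the linear term reported earlier.
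\end{abstract}
\maketitle

The subject of this work is the force between test charges inside a condensate of topological defects with Lorentz invariance violation (LIV). We show that the condensate alone does not confine them linearly. Once quantized monopoles are admitted, linear confinement holds for both signatures of the background, and the condensate controls the string tension exponentially. A spacelike background lowers the tension and a timelike one raises it.

Constant background tensors are the standard parametrization of LIV in electrodynamics \cite{CFJ}. Gaete and Wotzasek \cite{GW} introduced them into the Julia-Toulouse mechanism (JTM), the description of defect condensation developed by Quevedo and Trugenberger \cite{QT}. In three dimensions their condensate is a scalar, with
\be
{\cal L}=-\frac14F_{\mu\nu}^2+\frac g2\phi\,\varepsilon^{\mu\nu\lambda}v_\mu F_{\nu\lambda}
+\frac12(\partial\phi)^2-\frac{m^2}2\phi^2 .\label{L}
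\ee
As in \cite{Gaete}, they reported a Coulomb potential for timelike $v_\mu$ and a linear one for spacelike $v_\mu$, of slope $e^2m^2/4M$ with $M^2=m^2+g^2{\bf v}^2$. They announced the same behavior in four dimensions. The mixing term in (\ref{L}) was later also generated by fermion loops \cite{NPWZ}.

Without the condensate, confinement is produced by Polyakov's monopole plasma \cite{Pol}, a mechanism extended to antisymmetric tensors in \cite{Orl}. For the Villain action on the unit lattice, G\"opfert and Mack \cite{GM} proved that the tension is positive at every coupling. They also proved that it is at least ${\rm const}\cdot e\exp(-\pi^2G_0/e^2)$ for small $e$, where $G_0=0.2527\ldots$ is the lattice Coulomb potential at the origin. Upper and lower bounds for this theory were also given in \cite{Ito}. For the Wilson action only a logarithmic bound was available at weak coupling (see \cite{Cha}) until Tomar \cite{Tom} recently proved the area law. The proofs in \cite{GM,Tom} are multiscale expansions for a Coulomb gas. The condensate makes the monopole interaction anisotropic and, for $m=0$, changes its long-distance form. We shall use correlation inequalities that do not depend on that form.

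To state the results, consider a potential of rank $D-2$ in $D\ge3$ dimensions, whose dual field strength $f$ is coupled to the condensate through $g\phi v_\mu f^\mu$. The case $D=3$ is (\ref{L}). Let $v_\mu$ be purely spacelike or purely timelike, and put $v^2=v_0^2-{\bf v}^2$. On the unit Euclidean lattice, eliminating $\phi$ leaves the action $\frac12(f,K^{-1}f)$, where
\be
K(k)=1+\frac{g^2v^2}{\hat k^2+m^2-g^2v^2}\,P .\label{K}
\ee
Here $P$ projects on the direction of $v$, $d_\mu=\E^{ik_\mu}-1$ is the lattice gradient, and $\hat k^2=d^\dagger d$. We call the vacuum {\it stable} if $m^2\ge\max(0,g^2v^2)$, and {\it strictly stable} if this inequality is strict. Define
\be
Q=d^\dagger Kd,\qquad G=\int_{[-\pi,\pi]^D}\frac{d^Dk}{(2\pi)^D}\frac1{Q(k)} .\label{G}
\ee
Let $G_*\le G$ be the infimum of $(n,Q^{-1}n)$ over nonzero integer charge distributions $n$ of finite support.

Let $W$ be the expectation of the unit-charge Wilson operator on the boundary of a $(D-1)$-dimensional lattice rectangle $S$, with monopoles allowed in a box $\Lambda$. Let $\sigma_-$ and $\sigma_+$ be the lower and upper limits of $-|S|^{-1}\ln W$ as first $\Lambda$ and then all sides of $S$ become infinite. We prove the following statements.

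(i) {\it In every stable vacuum, for every $e>0$, every $\Lambda$ and every $S$ with sides at least $2$,}
\be
-\ln W\ge c_D|S|\exp\Big[-\frac{\pi^2}{e^2}\Big(\sqrt G+\sqrt{4D+g^2|v^2|}\Big)^2\Big],\label{area}
\ee
{\it where $G<\infty$ and $c_D>0$ depends only on $D$.}

(ii) {\it In every strictly stable vacuum,}
\be
\begin{split}
\liminf_{e\to0}\,e^2\ln\sigma_-&\ge-\pi^2G,\\
\limsup_{e\to0}\,e^2\ln\sigma_+&\le-\pi^2G_* .
\end{split}\label{two}
\ee

(iii) {\it If $D=3$, $m>0$ and $g^2|v^2|\le m^2/5$, then $G_*=G$. Hence}
\be
\sigma_\pm=\exp\Big[-\frac{\pi^2G+o(1)}{e^2}\Big],\qquad e\to0 .\label{exact}
\ee

For $D=3$ and an $L\times T$ loop, (\ref{area}) says that the static potential grows at least linearly in $L$. We first explain why compactness is needed, then prove (i)--(iii), and finally compare the two backgrounds.

{\underline{\bf Noncompact theory}}. In this paragraph $v_\mu$ is arbitrary. Write the mixing term of (\ref{L}) as $g\phi(v_0B+\tilde{\bf v}\cdot{\bf E})$, where $\tilde{\bf v}$ is ${\bf v}$ turned through a right angle. The Hamiltonian density is
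\be
\begin{split}
{\cal H}={}&\tfrac12({\bf\Pi}-g\phi\tilde{\bf v})^2+\tfrac12(B-gv_0\phi)^2\\
&+\tfrac12\pi_\phi^2+\tfrac12(\nabla\phi)^2+\tfrac12\mu^2\phi^2 ,
\end{split}
\ee
with $\mu^2=m^2-g^2v_0^2$, which we take nonnegative. Since ${\cal H}$ is quadratic and the Gauss law $\nabla\cdot{\bf\Pi}=\rho$ is linear, the sources shift the ground-state energy by the classical minimum. Minimizing over $B$ and the transverse part of ${\bf\Pi}$ leaves, for each mode,
\[
\frac{|\rho-ig(\tilde{\bf v}\cdot{\bf k})\phi|^2}{2{\bf k}^2}+\frac12({\bf k}^2+\mu^2)|\phi|^2 .
\]
Minimizing over $\phi$ gives the exact energy of charges $\pm e$,
\be
V({\bf L})=e^2\!\int\!\frac{d^2k}{(2\pi)^2}\,
\frac{1-\cos{\bf k}\cdot{\bf L}}{{\bf k}^2+g^2(\tilde{\bf v}\cdot{\bf k})^2/({\bf k}^2+\mu^2)},\label{V}
\ee
with an ultraviolet cutoff understood. This never exceeds the Coulomb energy. For $\mu>0$ the region of small ${\bf k}$ gives
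\be
V({\bf L})=\frac{e^2}{2\pi}\frac{\mu}{\sqrt{\mu^2+g^2{\bf v}^2}}\,\ln L+O(1).
\ee
For $\mu=0$ and ${\bf v}\ne0$ the angular average of the inverse denominator is $[{\bf k}^2({\bf k}^2+g^2{\bf v}^2)]^{-1/2}$, so $V$ is bounded. Anisotropic classical solutions of a related model appear in \cite{Bel}.

The slope $e^2m^2/4M$ of \cite{GW,Gaete} is the energy per unit length in the term $\frac12m^2\!\int{\bf\Pi}\cdot(M^2-\nabla^2)^{-1}{\bf\Pi}$ when ${\bf\Pi}$ is concentrated on the segment joining the charges. That state obeys the Gauss law, but it is not the ground state. Its flux spreads out and its energy drops to (\ref{V}).

{\underline{\bf Compact theory}}. Let the sites of $\mathbb Z^D$ label the elementary cubes of the gauge lattice, so that $f_\mu(x)$ lives on the link $(x,x+\hat\mu)$. The Euclidean action is
\[
\tfrac12\|f\|^2+\tfrac12\big(\phi,(\hat k^2+m^2)\phi\big)-g\big(\phi,\,v_0f_0+i{\bf v}\cdot{\bf f}\big).
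\]
Integration over $\phi$ gives $K^{-1}=1-g^2v^2P/(\hat k^2+m^2)$, which is (\ref{K}). In a stable vacuum $K$ is integrable, and
\be
K\ge1-P,\qquad K\ge\frac{\hat k^2}{4D+g^2|v^2|}.\label{Klow}
\ee
Hence $Q\ge c\,(k_\perp^2+|k|^4)$, with $k_\perp$ the component orthogonal to $v$. It follows that $G<\infty$ for $D\ge3$.

Compactness is Dirac's condition $e\,d^\dagger f(x)\in2\pi\mathbb Z$. We impose it for $x\in\Lambda$ on the Gaussian field of covariance $K$, and leave $f$ unconstrained elsewhere. For $g=0$ this is the Villain theory with free boundary conditions. The Wilson operator is $\E^{ie(s,f)}$, where $s$ equals $1$ on the $|S|$ links piercing $S$ and $0$ elsewhere. Writing the constraint as $\sum_h\E^{ie(dh,f)}$, with $h$ integer and zero outside $\Lambda$, we obtain
\be
W=\frac{Z_1}{Z_0},\qquad Z_\tau=\sum_h\E^{-\cQ(X)/2},\qquad X=dh+\tau s .\label{dual}
\ee
Here $\cQ=e^2\cK$ and $\cK(X)=(X,KX)$. The field $X$ determines $(h,\tau)$, and linear and quadratic forms below are forms on the real space of these pairs.

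{\underline{\bf Correlation inequalities}}. Now let $\cQ$ in (\ref{dual}) be any positive definite form, and let $\langle\cdot\rangle_\tau$ be the average defined by $Z_\tau$. Draw $X$ from $\langle\cdot\rangle_1$ and $Y$ independently from $\langle\cdot\rangle_0$, and put $X_\pm=(X\pm Y)/2$. For every bounded real function $\psi$,
\be
\langle\psi(X_+)\psi(X_-)\rangle\ge0 .\label{pos}
\ee
To see this, let $\mathbb L$ be the lattice of integer gradients $dh$. The pair $(X_+,X_-)$ runs over all pairs lying in a common coset of $\mathbb L$ in $\frac12(\mathbb L+s)$, with weight $\E^{-\cQ(X_+)-\cQ(X_-)}$. Each coset therefore contributes a square. This duplication goes back to Ginibre \cite{Gin}, and was applied to Gaussians on lattices by Regev and Stephens-Davidowitz \cite{RSD}. The bilinear form associated with (\ref{pos}) is symmetric, because $Y\to-Y$ exchanges $X_\pm$. It thus obeys the Schwarz inequality.

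For a linear form $\xi$, the choice $\psi=\sin2\pi\xi$ gives
\be
\Delta(\xi)\equiv\langle\cos2\pi\xi\rangle_0-\langle\cos2\pi\xi\rangle_1\ge0,
\ee
since $\Delta(\xi)$ is twice the left side of (\ref{pos}). Given linear forms $H,H'$, put $\xi^\pm=(H'\pm H)/2$. The Schwarz inequality for $\sin2\pi\xi^+$ and $\sin2\pi\xi^-$ reads
\be
\begin{split}
\big|\langle\cos\pi H\rangle_1\langle\cos\pi H'\rangle_0
&-\langle\cos\pi H'\rangle_1\langle\cos\pi H\rangle_0\big|\\
&\le\sqrt{\Delta(\xi^+)\Delta(\xi^-)} .
\end{split}\label{leb}
\ee
This is an analogue of the Ising inequality of Lebowitz, which Lebowitz and Pfister used to bound a surface tension by a magnetization \cite{LP}. Our strategy is modeled on theirs.

Next we relate $\Delta$ to $W$. For $\epsilon>0$ let $p_\tau(y)=\langle\E^{-\epsilon(\xi-y)^2/2}\rangle_\tau$. Taking $\psi=\E^{-\epsilon(\xi-y/2)^2}-\E^{-\epsilon(\xi+y/2)^2}$ in (\ref{pos}) gives
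\[
2p_1(0)p_0(y)\le p_0(0)\,[p_1(y)+p_1(-y)] .
\]
Multiply by $1+\cos2\pi y$ and integrate over $y$. With $q=\E^{-2\pi^2/\epsilon}$, the result is
\be
\frac{W[\cQ+\epsilon\xi^2]}{W[\cQ]}=\frac{p_1(0)}{p_0(0)}
\le\frac{1+q\langle\cos2\pi\xi\rangle_1}{1+q\langle\cos2\pi\xi\rangle_0}
\le1-\frac q2\Delta(\xi).\label{gain}
\ee
Every nonnegative form is a sum of squares, so $W$ cannot increase when $\cQ$ increases. This monotonicity is due to \cite{RSD}, and (\ref{gain}) makes it quantitative.

Finally, Poisson summation gives $W\le1$. It also gives
\be
\langle\cos\pi H\rangle_0\ge\E^{-\pi^2\kappa/2}
\quad\text{if }H^2\le\kappa\cQ\text{ at }\tau=0 .\label{mag}
\ee
Indeed, the left side is $\sum_p\E^{-|p+\pi H|^2/2}/\sum_p\E^{-|p|^2/2}$, where $p$ runs over the reciprocal lattice and $|\cdot|$ is the norm dual to $\cQ$. Pairing $p$ with $-p$ proves (\ref{mag}).

{\underline{\bf Area law}}. Take a second, coarse copy of $\mathbb Z^D$, with sites $i$ and positively oriented bonds $b=(i,j)$. Let $s_b=1$ on a flat rectangular array $S'$ of $N$ parallel bonds, and $s_b=0$ elsewhere. Suppose we have linear forms $H_i(h)$ and $\xi_b^\pm(h,\tau)$, all but finitely many zero, such that
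\be
\xi_b^\pm\equiv\tfrac12(H_j+\tau s_b\pm H_i)\pmod1\label{cong}
\ee
for integer $(h,\tau)$, and
\be
\sum_b(\xi_b^\pm)^2\le\alpha_\pm^2\,\cK(X),\qquad H_i^2\le\alpha_0^2\,\cK(dh)\label{dom}
\ee
for real $(h,\tau)$. We claim that, with $\alpha=\alpha_0+\alpha_++\alpha_-$,
\be
-\ln W\ge c_D\,N\,\E^{-\pi^2\alpha^2/e^2}.\label{crit}
\ee

For a set $\omega$ of coarse bonds, define
\[
\cQ_\omega=\frac{e^2}\alpha\Big[\alpha_0\cK+\sum_{b\in\omega}\Big(\frac{(\xi_b^+)^2}{\alpha_+}+\frac{(\xi_b^-)^2}{\alpha_-}\Big)\Big]\le e^2\cK
\]
and $F(\omega)=-\ln W[\cQ_\omega]$. Then $0\le F(\omega)\le-\ln W$. In the ensemble $\cQ_\omega$ let
\[
r_i=\frac{\langle\cos\pi H_i\rangle_1}{\langle\cos\pi H_i\rangle_0},\qquad
t_b=\big|r_i-(-1)^{s_b}r_j\big| .
\]
Note that $r_i=1$ outside a finite set.

For $b\notin\omega$, (\ref{gain}) and monotonicity show that $F(\omega\cup b)-F(\omega)\ge\frac12q_\pm\Delta(\xi_b^\pm)$ for both signs, where $q_\pm=\E^{-2\pi^2\alpha\alpha_\pm/e^2}$. Take the geometric mean of these two bounds. By (\ref{cong}) we may use (\ref{leb}) with $H=H_i$ and $H'=H_j+\tau s_b$. Together with (\ref{mag}) for $\kappa=\alpha\alpha_0/e^2$, this yields
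\be
F(\omega\cup b)-F(\omega)\ge\tfrac12\E^{-\pi^2\alpha^2/e^2}\,t_b .\label{step}
\ee
Now put each bond in $\omega$ independently with probability $p$, and denote the average by a bar. Only finitely many bonds affect $F$, and differentiation gives Russo's formula \cite{Rus},
\be
\frac{d\overline F}{dp}=\frac1{1-p}\,\overline{\sum_{b\notin\omega}[F(\omega\cup b)-F(\omega)]}.\label{russo}
\ee
We show below that there is $p_D>0$ such that, for $p\le p_D$,
\be
\sum_{b\notin\omega}t_b\ge\eta N,\qquad \eta=\frac1{8D+4},\label{cut}
\ee
with probability at least $1/2$. Inserting (\ref{step}) and (\ref{cut}) in (\ref{russo}) and integrating from $0$ to $p_D$ then proves (\ref{crit}).

The bound (\ref{cut}) is a Peierls estimate for a minimal cut, of the kind used in \cite{ACCFR,Tom}. For $0<u<1$ let $\Omega_u$ be the finite set $\{i:r_i\le u\}$. Let ${\cal C}_u$ consist of the bonds outside $S'$ with exactly one end in $\Omega_u$, together with the bonds of $S'$ with no end in $\Omega_u$. For either type of bond, the set of $u$ with $b\in{\cal C}_u$ has measure at most $t_b$. It is therefore enough to prove $|{\cal C}_u\setminus\omega|\ge\eta N$ for all $u$.

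Let $\Omega'$ be the union of the $2N$ endpoints of $S'$ and the components of $\Omega_u$ that contain one of them. This set is finite and connected. Let ${\cal B}$ be its outer contour, that is, the bonds joining it to the infinite component of its complement, and put $n=|{\cal B}|$. A bond of ${\cal B}$ whose inner end is in $\Omega_u$ belongs to ${\cal C}_u$. All but at most $4DN$ bonds of ${\cal B}$ are of this type.

In addition, each of the $N$ lattice lines through $S'$ contains a bond of ${\cal C}_u\cap({\cal B}\cup S')$. If the bond of $S'$ on that line has no end in $\Omega_u$, it is itself such a bond. If, say, its upper end is in $\Omega_u$, so is the highest site of $\Omega'$ on the line, and we take the bond just above that site. Consequently
\[
|{\cal C}_u\cap({\cal B}\cup S')|\ge\max(N,\,n-4DN)\ge2\eta(n+N).
\]
By the usual Peierls count there are at most $C_D^n$ outer contours of size $n$ around a fixed endpoint of $S'$. The probability that one of them satisfies $|({\cal B}\cup S')\cap\omega|>\eta(n+N)$ is at most $\sum_nC_D^n(2p^\eta)^{n+N}$. This is below $1/2$ for $p\le p_D$. Outside that event $|{\cal C}_u\setminus\omega|\ge\eta N$ for every $u$, however the $r_i$ depend on $\omega$. This proves (\ref{cut}) and (\ref{crit}).

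To obtain (i), take $2\mathbb Z^D$ as the coarse lattice and $H_i=h(i)$. A coarse bond consists of two consecutive links $l,l'$. Set $s_b=s_l+s_{l'}$ and
\[
\xi_b^+=\xi_b^-=\tfrac12(X_l-X_{l'}).
\]
Since $H_j+\tau s_b-H_i=X_l+X_{l'}$, the congruence (\ref{cong}) holds. These forms are differences of $X$, so they remain controlled when $K$ degenerates at $k=0$. Explicitly, $\sum_b(\xi_b^\pm)^2\le\frac14(X,\hat k^2X)$, and (\ref{Klow}) allows $\alpha_\pm=\frac12\sqrt{4D+g^2|v^2|}$. The Schwarz inequality gives $h(i)^2\le G\,(h,Qh)$, so $\alpha_0=\sqrt G$. As $N\ge3^{1-D}|S|$, (\ref{crit}) becomes (\ref{area}).

{\underline{\bf Lower bound at weak coupling}}. In a strictly stable vacuum $c_1\le K\le c_2$ for some positive constants, and the kernels of $K^{\pm1}$ decay exponentially. From now on $C$ depends only on $D$ and $K$, while $C_\delta$ may also depend on a small parameter $\delta>0$.

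Divide each axis into intervals of lengths between $\ell$ and $2\ell$, in such a way that $S$ is a union of interfaces between the resulting blocks. The blocks are the coarse sites, so $N\ge(2\ell)^{1-D}|S|$. Let $H_i$ be the mean of $h$ over block $i$. Let $R_b$ be the union of the two blocks of $b=(i,j)$, and let $x_b$ be a site of block $i$ at the center of their interface. Take
\[
\begin{split}
\xi_b^-&=\tfrac12(H_j+\tau s_b-H_i),\\
\xi_b^+&=\tfrac12(H_j+\tau s_b+H_i)-h(x_b).
\end{split}
\]
Let $\varphi$ equal $h$ on block $i$ and $h+\tau s_b$ on block $j$, so that $d\varphi=X$ inside $R_b$. The Poincar\'e inequality gives $(\xi_b^-)^2\le C\ell^{2-D}\|X\|_{R_b}^2$. Each link lies in at most $2D$ of the $R_b$, so $\alpha_-^2\le C\ell^{2-D}$. The Coulomb energy of a unit charge spread over a block is of order $\ell^{2-D}$, so also $\alpha_0^2\le C\ell^{2-D}$.

To estimate $\alpha_+$, consider the monopole field $a=Kd\,Q^{-1}\delta_0$. It satisfies $d^\dagger a=\delta_0$ and $(a,K^{-1}a)=G$. Choose a finitely supported $a'$ with $\|a-a'\|\le\delta$, and let $a_b,a_b'$ be the translates to $x_b$.

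Extend $\varphi-\frac12(H_j+\tau s_b+H_i)$ beyond $R_b$ by reflection in its faces, and multiply it by a cutoff equal to $1$ on $R_b$ and of slope $O(1/\ell)$. By the Poincar\'e inequality, the resulting finitely supported function $\tilde\varphi$ has $\|d\tilde\varphi\|\le C\|X\|_{R_b}$. Moreover $-\xi_b^+=\tilde\varphi(x_b)=(a_b,d\tilde\varphi)$. For large $\ell$ the support of $a'_b$ lies in $R_b$, and therefore
\[
|\xi_b^++(a_b',X)|\le C\delta\,\|X\|_{R_b}.
\]

The sum $\sum_b(a_b',X)^2$ is at most $\cK(X)$ times the norm of the Gram matrix $(a'_b,K^{-1}a'_{b'})$. Its diagonal entries are at most $G+C\delta$. Its absolute off-diagonal row sums tend to zero uniformly as $\ell\to\infty$, because the points $x_b$ are at least $\ell/4$ apart. Hence $\alpha\le\sqrt G+C\delta$ for some $\ell$ independent of $e$, $S$ and $\Lambda$. Using (\ref{crit}) and letting first $e\to0$ and then $\delta\to0$, we obtain the first line of (\ref{two}).

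{\underline{\bf Upper bound at weak coupling}}. We compare with a monopole gas of finite range. Choose a translation-invariant $K'$ of finite range with $(1+\delta)K\le K'\le(1+2\delta)K$. Let $Q'_\Lambda$ be the restriction of $d^\dagger K'd$ to $\Lambda$, and set
\[
\Gamma=\lambda\sum_{j=0}^J(1-\lambda Q'_\Lambda)^j,\qquad\lambda=\frac1{12Dc_2}.
\]
Then $\lambda\le\Gamma\le(Q'_\Lambda)^{-1}$, and $\Gamma$ has finite range. Away from the boundary of $\Lambda$ it is translation invariant. By monotone convergence we can fix $J$ so that its symbol obeys $\int|Q^{-1}-\Gamma|\,d^Dk/(2\pi)^D\le3\delta G$.

Let $z$ be the coordinate normal to $S$, with $S$ between the layers $z=0$ and $z=1$. For an integer $w\ge1$, put $\theta=z/w-1$ at the sites above $S$ with $1\le z\le w$, and $\theta=0$ elsewhere. Then $\|\theta\|^2\le w|S|$, and $\chi=s+d\theta$ obeys $\|\chi\|^2\le|S|/w+Cw|\partial S|$. Since $X=d(h-\tau\theta)+\tau\chi$, for large $\Lambda$ we have
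\[
\cK(X)\le\big(h-\tau\theta,\Gamma^{-1}(h-\tau\theta)\big)+C_\delta\tau^2\|\chi\|^2 .
\]
Monotonicity and Poisson summation give
\be
W\ge\E^{-C_\delta e^2\|\chi\|^2}\,\Phi(\theta),\qquad
\Phi(\theta)=\langle\cos2\pi(n,\theta)\rangle ,\label{Wlow}
\ee
where the integer charges $n$ have weight $\exp[-2\pi^2(n,\Gamma n)/e^2]$.

The function $\Phi$ is the Gaussian mass of a shifted lattice divided by that of the unshifted one. Every such ratio satisfies $\Phi(x)^2\Phi(y)^2\le\Phi(x+y)\Phi(x-y)$ (Theorem 2.1 of \cite{RSD}). Thus $\Phi(\theta)\ge\Phi(2^{-j}\theta)^{4^j}$, and $j\to\infty$ gives
\be
\Phi(\theta)\ge\exp\big[-2\pi^2\langle(n,\theta)^2\rangle\big].\label{var}
\ee

Split $n$ into clusters $\gamma$ by joining charges that lie within the range of $\Gamma$. Distinct clusters do not interact. Their signs can therefore be reversed independently, and cross terms in $\langle(n,\theta)^2\rangle$ vanish. Erasing a given cluster shows that its probability is at most $\exp[-2\pi^2(\gamma,\Gamma\gamma)/e^2]$. Hence
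\[
\langle(n,\theta)^2\rangle\le\sum_x\theta(x)^2\sum_{\gamma\ni x}\|\gamma\|^2\,\E^{-2\pi^2(\gamma,\Gamma\gamma)/e^2}.
\]
At most $C_\delta^j$ clusters through $x$ have $\|\gamma\|^2=j$. Put $j_0=2G/\lambda$. For $j>j_0$ we have $(\gamma,\Gamma\gamma)\ge G+\lambda j/2$. For $j\le j_0$ and large $\Lambda$, a cluster meeting the support of $\theta$ is far from the boundary. Its Fourier transform is bounded by $j_0$, so $(\gamma,\Gamma\gamma)\ge G_*-3\delta Gj_0^2$. For small $e$ the inner sum is therefore at most $C_\delta\zeta$, where $\zeta=\exp[-2\pi^2(G_*-C\delta)/e^2]$.

Equations (\ref{Wlow}) and (\ref{var}) now give $\sigma_+\le C_\delta(w^{-1}+\zeta w)$. The choice $w=\lceil\zeta^{-1/2}\rceil$ yields $\sigma_+\le C_\delta\sqrt\zeta$, which completes the proof of (ii).

For (iii), we check that in $D=3$ every nonzero integer $n$ other than a single unit charge has $(n,\hat k^{-2}n)\ge1/3$. If $\|n\|^2\ge4$, this follows from $\hat k^2\le12$. If $\|n\|^2=3$, at most two pairs of charges are adjacent, so $(n,\hat k^2n)\le22$ and the Schwarz inequality gives the bound $9/22$. If $\|n\|^2=2$, it follows because the lattice Coulomb potential away from the origin lies between $0$ and $G_0-1/6$. Thus $(n,Q^{-1}n)\ge1/(3c_2)$ for all these $n$, whereas $G\le G_0/c_1$. When $g^2|v^2|\le m^2/5$ we may take $c_2/c_1\le5/4$. Since $5G_0/4<1/3$, we conclude that $G_*=G$.

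{\underline{\bf Spacelike background}}. Here $K\le1$, so by monotonicity the tension is at most its Lorentz invariant value at every coupling. In $D=3$ we have $G>G_0$ for $gv\ne0$. In the range of (iii) the tension is therefore reduced by the factor $\exp[-\pi^2(G-G_0+o(1))/e^2]$. For $v$ along a lattice axis, expansion of (\ref{G}) gives
\be
G=G_0-\frac{g^2v^2}3\int\frac{d^3k}{(2\pi)^3}\frac1{\hat k^2(\hat k^2+m^2)}+O(g^4v^4).\label{shift}
\ee
At $m=0$ the slope proposed in \cite{GW} vanishes, and the noncompact potential (\ref{V}) is bounded. The compact theory nevertheless confines linearly, by (\ref{area}).

{\underline{\bf Timelike background}}. Now $K\ge1$, and the tension is at least its Lorentz invariant value at every coupling. In $D=3$ the expansion (\ref{shift}) still holds, and $G<G_0$. By (ii), every strictly stable timelike background with $g\neq0$ enhances the weak-coupling tension by an exponentially large factor. The order of the two cases is thus the reverse of that found in \cite{GW}.

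Monotonicity also applies to the four-dimensional photon of \cite{GW}, whose condensate is a massive vector coupled through $\frac g2\varepsilon^{\mu\nu\alpha\beta}v_\mu\phi_\nu F_{\alpha\beta}$. The Euclidean Proca covariance lies between $0$ and $m^{-2}$. In a strictly stable vacuum, integration over $\phi_\nu$ therefore gives $K\le c_2$, with $c_2=1$ for spacelike $v$ and $c_2=(1-g^2v^2/m^2)^{-1}$ for timelike $v$. Equation (\ref{dual}) holds with closed integer surfaces in place of $dh$. Hence $W$ is at least the Villain loop at squared charge $c_2e^2$. For small charge that loop is bounded below by $\E^{-C|\partial S|}$ in infinite volume \cite{GFS}. Neither background confines at weak coupling, so the existence of free charges does not favor a timelike $v_\mu$.

{\underline{\bf Wilson action}}. The method also improves the known bound for pure compact QED in $D=3$ with plaquette weight $\E^{\beta\cos\vartheta}$. The lower bound on the tension in \cite{Tom} decays faster than $\E^{-941\beta}$. We obtain an area law for every $\beta>0$, with
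\be
\sigma_-\ge\E^{-14.5\,\beta}\qquad\text{for large }\beta.\label{wil}
\ee

The weight in (\ref{dual}) is now $\prod_lI_{X_l}(\beta_l)$. Take $\beta_l=\beta$ on $\omega$ and $\beta_l=\beta'=12\beta/5$ elsewhere. Positivity (\ref{pos}) survives because, for $a,b$ both integer or both half-integer,
\[
I_{a+b}(\beta)I_{a-b}(\beta)=\iint_0^{2\pi}\!\frac{dx\,dy}{4\pi^2}\,\E^{2\beta\cos x\cos y}\cos2ax\cos2by ,
\]
and expanding the exponential shows that this kernel is positive semidefinite. So (\ref{leb}) and (\ref{gain}) remain valid.

In terms of the plaquette angles, inserting $\E^{i(a,X)}$ shifts $\vartheta_l$ by $a_l$. Jensen's inequality then gives $\langle\cos(a,X)\rangle_0\ge\E^{-\beta'\|a\|^2/2}$. The choice $a=\pi d\,\hat k^{-2}\delta_i$ yields $\langle\cos\pi h(i)\rangle_0\ge\E^{-\pi^2G_0\beta'/2}$. Averaging over $a$ supported on one link shows that $X_l=0$ has probability at least $c(1+\beta')^{-1/2}$ in $\langle\cdot\rangle_0$.

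Adding a link $l$ to $\omega$ multiplies the weight by $I_n(\beta)/I_n(\beta')$, with $n=X_l$. The function $y(t)=I_n(\E^t)$ solves $y''=(\E^{2t}+n^2)y$ and is bounded as $t\to-\infty$. By the Feynman-Kac formula the ratio is thus proportional to $\int\nu(du)\,\E^{-un^2/2}$, for a probability measure $\nu$ on $u>0$. This is a mixture of Hartman-Watson type \cite{HW}, and a related one is used in \cite{Tom}.

Apply (\ref{gain}) under the integral with $\xi=X_l/2$ and $\epsilon=4u$, noting that $c(1+\beta')^{-1/2}\le p_0(0)\le1$. Take the lattice itself as the coarse lattice, with $H_i=h(i)$ and $\xi_l^\pm=X_l/2$. Then (\ref{step}) holds with its coefficient replaced by
\[
c\,(1+\beta')^{-1/2}\,\E^{-\pi^2G_0\beta'}\int\nu(du)\,\E^{-\pi^2/2u}>0,
\]
and (\ref{russo}) and (\ref{cut}) give the area law. As $\beta\to\infty$ with $n/\sqrt\beta\to x$, one has $I_n(\beta)/I_0(\beta)\to\E^{-x^2/2}$. Hence $\beta u\to7/12$ in $\nu$-probability. The decay rate is at most $\pi^2(12G_0/5+6/7)<14.5$, which proves (\ref{wil}).

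In summary, the noncompact Lorentz violating JTM has no linear potential, while its compact version in three dimensions confines in every stable spacelike or timelike vacuum and at every coupling. The same holds for the extended charges of a $(D-2)$-form in higher dimensions, including strings coupled to a Kalb-Ramond field in $D=4$. For $D=3$ and $g^2|v^2|\le m^2/5$, the exponent of the tension is exactly half the action $2\pi^2G/e^2$ of a monopole dressed by the condensate. These results concern unit charges at fixed lattice spacing, with $g$, $m$ and $v_\mu$ treated as phenomenological parameters. They leave open the prefactor of the tension, its exact exponent for strong LIV, and the compact theory with a lightlike background, whose Euclidean action is complex.

\end{document}
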